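# A short proof that achiral Lefschetz fibrations are log-symplectic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavalcanti proved that a closed four-manifold carrying an achiral Lefschetz fibration with homologically essential fibre is log-symplectic, with connected singular locus and symplectic fibres. We give a short proof that uses only elementary differential topology. The usual method builds a closed model form on a neighbourhood of each fibre and then finds a primitive there. We find the primitive on the fibre itself and extend it arbitrarily, so no models are needed. We also give a direct proof of Cavalcanti's cohomological obstruction.

## 1. Introduction

Manifolds are smooth and have no boundary. A Poisson bivector $\pi$ on $M^{2n}$ is *log-symplectic* if $\pi^n$ is transverse to the zero section. The zero set $Z$ of $\pi^n$ is the *singular locus*, and $\pi$ is *bona fide* if $Z\neq\emptyset$. Our convention is that $dx\wedge dy$ and $\partial_x\wedge\partial_y$ are inverse to each other.

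An *achiral Lefschetz fibration* is a proper map $p:M^4\to\Sigma^2$ with at most one critical point on each fibre, near which $p(z,w)=zw$ in suitable complex charts on $M$ and $\Sigma$. This model is linearly equivalent to $z_1^2+z_2^2$. Neither manifold is assumed orientable.

The main existence theorem of [C] is the following.

**Theorem A** ([C, Theorem 6.7]). *Let $M^4$ and $\Sigma^2$ be compact and connected, and let $p:M\to\Sigma$ be an achiral Lefschetz fibration. Suppose its generic fibre $F$ is orientable and $[F]\ne0$ in $H_2(M;\mathbb R)$. Then $M$ has a log-symplectic structure whose singular locus has exactly one component, and for which the fibres are symplectic submanifolds of the symplectic leaves.*

As usual, the last assertion is read component by component, and branch by branch at a critical point. The main obstruction in [C] is the following.

**Theorem B** ([C, Theorem 4.2]). *If a compact oriented manifold $M^{2n}$, $n>1$, has a bona fide log-symplectic structure, then there are $a,b\in H^2(M;\mathbb R)$ with $a^{n-1}b\ne0$ and $b^2=0$.*

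We prove both at full strength. Our main contribution is the proof of Theorem A.

### Previous proofs

Cavalcanti's proof of Theorem A uses Gompf's theorem that Lefschetz fibrations with essential fibre are symplectic [GS, Theorem 10.2.18]. He applies it over several regions of the base and patches the results. Cavalcanti and Klaasse [CK] gave a second proof by transferring Gompf's argument to the $b$-tangent bundle, using tamed almost complex structures. The shortest earlier route I know is to run Gompf's construction directly on the achiral fibration, as Baykur does for folded symplectic forms in the oriented case [B, Proposition 3.2], and then add a logarithmic area form from the base.

Each route needs a closed 2-form that is positive on the fibres. Starting from a closed form $\zeta$ with suitable periods, it is obtained in three stages.

1. Construct a closed, fibrewise positive model form on a neighbourhood of each fibre, standard near the critical point and with prescribed periods. At singular fibres this has been done with an adapted retraction [GS, B], by symplectic surgery using the theorems of Moser and Weinstein [ABKP], or by gluing taming forms along a tubular neighbourhood [G].
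2. Use the cohomology of that neighbourhood to write the model as $\zeta$ plus an exact form.
3. Patch the primitives with a partition of unity on the base, following Thurston [T].

### What is new

**We eliminate stages 1 and 2.** Extending a closed 2-form off a singular fibre requires a construction, because the extension must remain closed. A compactly supported 1-form on the smooth part of the fibre can be extended in any way at all. We therefore solve for the primitive first, on a surface, and extend it afterwards. The resulting Lemma 1 treats regular and singular fibres alike and assumes nothing about the type of the singularities.

We then write down the Poisson bivector explicitly. The proof does not invoke Gompf's theorem, global almost complex structures, $b$-geometry or any symplectic neighbourhood theorem. It needs no case distinction by orientability or by the signs of the critical points.

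Several ideas are retained from earlier work. These are Thurston's partition of unity and large multiple of the base form, Gompf's adjustment of periods and use of a Kähler form at the critical points, and Cavalcanti's choice of a log-symplectic structure on the base. Extending a primitive rather than a form parallels the familiar practice of extending potentials in Kähler geometry.

The proof of Theorem B in [C] uses the Guillemin–Miranda–Pires normal form, a deformation producing a compact leaf, and the theorem of Mărcuț and Osorno Torres [MO]. In Section 5 we show that the elementary computation in [MO] already produces both classes.

## 2. Making a form positive on the fibres

Let $p:M\to\Sigma$ be a smooth map of compact manifolds, and write $F_y=p^{-1}(y)$. Let $C\subset M$ be a closed set outside which $p$ is a submersion. Suppose that $V=\ker dp$ is an oriented 2-plane field on $M\setminus C$.

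A *piece* is a connected component of some $F_y\setminus C$. It is an oriented surface, properly embedded in $M\setminus C$.

**Lemma 1.** *Let $\zeta$ be a 2-form on $M$ that is positive on $V$ outside a compact set $Q\subset M\setminus C$. Suppose $0<\int_S\zeta<\infty$ for every piece $S$. Then there is a 1-form $\beta$, compactly supported in $M\setminus C$, such that $\zeta+d\beta$ is positive on $V$ everywhere.*

*Proof.* Let $S$ be a piece. Since $S\cap Q$ is compact, there is a compactly supported 2-form $\eta\ge0$ on $S$ with $\zeta+\eta>0$ on $S$. Since $0\le\int_S\eta<\int_S(\zeta+\eta)$, there is a compactly supported smooth function $\chi:S\to[0,1)$ with
$$\int_S\chi\,(\zeta+\eta)=\int_S\eta .$$
(Take a large cutoff function and scale it down.) On a connected oriented surface, a compactly supported 2-form of integral zero has a compactly supported primitive. Hence $\eta-\chi(\zeta+\eta)=d\gamma$ with $\gamma$ compactly supported, and
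$$\zeta+d\gamma=(1-\chi)(\zeta+\eta)>0\quad\text{on }S.$$

Fix $y\in\Sigma$. Choose such a $\gamma$ on each of the finitely many pieces of $F_y$ that meet $Q$, and put $\gamma=0$ on the others. Extend $\gamma$ arbitrarily to a 1-form $\beta_y$ compactly supported in $M\setminus C$.

The set where $\zeta+d\beta_y$ fails to be positive on $V$ is closed in $Q\cup\operatorname{supp}\beta_y$, hence compact, and it misses $F_y$. So $\zeta+d\beta_y$ is positive on $V$ over some open neighbourhood $W_y$ of $y$.

Take a finite partition of unity $\rho_i$ on $\Sigma$ with $\operatorname{supp}\rho_i\subset W_{y_i}$, and put $\beta=\sum_i(\rho_i\circ p)\beta_{y_i}$. Since $d(\rho_i\circ p)$ vanishes on $V$,
$$(\zeta+d\beta)|_V=\sum_i(\rho_i\circ p)\,(\zeta+d\beta_{y_i})|_V>0.\qquad\square$$

## 3. Proof of Theorem A

We assume that all fibres are connected. The standard reduction to this case is proved in Section 4. Let $C$ be the finite set of critical points, and let $V=\ker dp$ on $M\setminus C$.

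The Poincaré lemma and a cutoff function give the following fact.

> **(P)** By adding an exact form, a closed 2-form on $M$ can be made equal near $C$ to any prescribed closed 2-form.

### Step 1. Orientations and periods

By de Rham's theorem there is a closed 2-form $\zeta$ with $\int_F\zeta=1$. Over the connected set $\Sigma\setminus p(C)$, the map $p$ is a fibre bundle. By Stokes' theorem, the fibre integral of $\zeta$ is constant in each local trivialization. So the condition $\int_{F_y}\zeta=1$ orients the regular fibres continuously.

The singular fibres have codimension two in $M\setminus C$, so they do not locally disconnect it. The orientation of $V$ therefore extends over $M\setminus C$.

On a punctured coordinate ball about a critical point, $V$ is a field of complex lines. The punctured ball is connected, so our orientation is everywhere the complex one or everywhere its opposite. Conjugating both charts if necessary, which preserves $p=zw$, we arrange that it is the complex one. Fix these charts.

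The closure of each piece is the image of a closed oriented surface, so exact forms integrate to zero over pieces. Also, every closed 2-form has the same integral over all fibres, including the singular ones. Indeed, by (P) we may assume it vanishes near $C$, and integration along the fibres of the submersion $M\setminus C\to\Sigma$ commutes with $d$.

A singular fibre is connected and has two branches at its critical point, so it has one or two pieces. Suppose it has two. Their closures $S,S'$ are embedded closed surfaces meeting once, transversally. The normal bundle of $S'$ is orientable, because $dp$ trivializes it away from one point.

Let $\tau$ be a Thom form of $S'$, supported so close to $S'$ that it vanishes on $F$ and on the other singular fibres. Then $\int_S\tau=\pm1$, while $\tau$ integrates to zero over every whole fibre. Adding a multiple of $\tau$ to $\zeta$ gives $\int_S\zeta=\int_{S'}\zeta=\tfrac12$.

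After doing this for each such fibre, $\zeta$ has positive integral over every piece.

### Step 2. The fibrewise form

By (P), we may assume that $\zeta$ equals the standard Kähler form $\omega_0$ of $\mathbb C^2$ near each critical point. This form is positive on complex lines, so Lemma 1 applies. We obtain a closed form $\sigma=\zeta+d\beta$ with
$$\sigma|_V>0\ \text{ on } M\setminus C,\qquad \sigma=\omega_0\ \text{ near } C .$$

### Step 3. A bivector on the base

Choose a section $u$ of $\Lambda^2T\Sigma$ that is transverse to zero, has at least one zero, and is positive at each critical value in the chart fixed there. To obtain one, prescribe it near $p(C)$, make it change sign in some other disc, and perturb. Its zero set is a finite union of circles.

If there is more than one circle, join two of them by an embedded arc that avoids $p(C)$ and meets the zero set only at its ends, transversally. In a thin rectangle about the arc, the coefficient of $u$ has one sign between the two circles and the opposite sign beyond them. Changing it to that opposite sign along the arc replaces the two circles by their band sum, which is one circle.

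Repeating this, we may assume that $\Gamma=u^{-1}(0)$ is a single circle. Let $\nu=u^{-1}$ be the inverse area form on $\Sigma\setminus\Gamma$. The hypersurface $Z=p^{-1}(\Gamma)$ is a bundle over a circle with connected fibre, so it is nonempty and connected.

### Step 4. The Poisson structure

For $K>0$, consider the closed form
$$\omega=\sigma+K\,p^*\nu\qquad\text{on }M\setminus Z .$$
Let $U$ be a union of open coordinate balls about $C$, so small that $\sigma=\omega_0$ on $U$ and $u$ is positive on $p(U)$ in the fixed charts. Since $p$ is holomorphic on $U$, every nonzero tangent vector $\xi$ there satisfies
$$\omega(\xi,i\xi)=|\xi|^2+K\,\nu(dp\,\xi,\;i\,dp\,\xi)>0 .$$
Thus $\omega$ is nondegenerate on $U$ for every $K>0$, and it is positive on both branches through each critical point.

On $M\setminus C$ write $TM=V\oplus H$, where $H$ is the $\sigma$-orthogonal complement of $V$. Then $dp$ identifies $H$ with $p^*T\Sigma$. Define:

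- $v$, the section of $\Lambda^2V$ with $\sigma(v)=1$;
- $\tilde u$, the section of $\Lambda^2H$ that lifts $u$;
- $h=\sigma(\tilde u)$.

All three are smooth on $M\setminus C$, including along $Z$. Off $Z$, the planes $V$ and $H$ are $\omega$-orthogonal, with $\omega(v)=1$ and $\omega(\tilde u)=K+h$.

Take $K>\max_{M\setminus U}|h|$. The open set $\{K+h>0\}$ contains $M\setminus U$, and hence $Z$. On this set, away from $Z$, the form $\omega$ is nondegenerate with inverse
$$\pi=v+\frac{\tilde u}{K+h}.$$
The right side is smooth across $Z$. Hence $\omega^{-1}$ extends to a smooth bivector $\pi$ on all of $M$. We have $[\pi,\pi]=0$ off $Z$ because $d\omega=0$, and therefore everywhere by continuity.

Near $Z$,
$$\pi\wedge\pi=\frac{2}{K+h}\;v\wedge\tilde u .$$
Since $u$ vanishes transversally on $\Gamma$ and $p$ is a submersion along $Z$, this vanishes transversally on $Z$. So $\pi$ is log-symplectic, with connected singular locus $Z$.

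Off $Z$, the leaves are the components of $(M\setminus Z,\omega)$, and $\omega|_V=\sigma|_V>0$. On $Z$ we have $\pi=v$, so the leaves there are the fibres themselves. This proves Theorem A. $\square$

**Remark.** For an ordinary oriented Lefschetz fibration one may skip Step 3 and take $u$ nowhere zero. The same argument then proves Gompf's theorem.

## 4. Reduction to connected fibres

This reduction is standard and is also used in [C] and [B]. We include a proof for completeness.

We claim that each $y\in\Sigma$ lies in an open disc $D$ such that $p^{-1}(D)$ is a finite disjoint union of open sets, each meeting every fibre over $D$ in a nonempty connected set. For a regular value this follows from Ehresmann's theorem.

For a critical value, let $B$ be a small closed coordinate ball about the critical point. The fibre $F_y$ is transverse to $\partial B$. So for small $D$, Ehresmann's theorem gives
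$$p^{-1}(D)\setminus\operatorname{int}B\cong D\times G$$
over $D$, where $G$ is a compact surface with boundary. Each fibre over $D$ meets $B$ in a connected set, namely an annulus or two discs with a common point. The required open sets are the sets $D\times G_0$, where $G_0$ is a component of $G$ without boundary, together with the complement of their union.

By the claim, the space $\Sigma'$ of connected components of fibres is a finite covering of $\Sigma$. The induced surjection $p':M\to\Sigma'$ is an achiral Lefschetz fibration with connected fibres over a compact connected surface. Since $[F]\neq0$, some component of $F$ has nonzero class, and this component is a regular fibre of $p'$. The fibres of $p$ are finite unions of fibres of $p'$, so Theorem A for $p'$ implies it for $p$. $\square$

## 5. Proof of Theorem B

The collar computation and the form $\hat a$ below follow [MO]. The additional observation is that the term removed from $\omega$, multiplied by $t$, represents the class $b$.

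Choose a positive volume form $\mu$ and put $t=\langle\pi^n,\mu\rangle$. The compact hypersurface $Z=\{t=0\}$ has a collar $Z\times(-\delta,\delta)$ with second coordinate $t$.

Hamiltonian flows preserve $\pi$ and hence $Z$, so $\pi(dt,\cdot)$ vanishes along $Z$. Therefore $\pi=t\,\partial_t\wedge X+W$ on the collar, with $X$ and $W$ smooth and tangent to the slices. Put $P=\partial_t\wedge X+W$. Since $W^n=0$, we have $\pi^n=tP^n$, so $\langle P^n,\mu\rangle=1$.

Thus $P$ is invertible. Write its inverse as $dt\wedge\theta_t+\kappa_t$, where $\theta_t$ and $\kappa_t$ are smooth families of 1-forms and 2-forms on $Z$. Then $dt\wedge\theta_t\wedge\kappa_t^{n-1}>0$, and off $Z$,
$$\omega:=\pi^{-1}=\frac{dt}{t}\wedge\theta_t+\kappa_t .$$
The equation $d\omega=0$ gives $d_Z\theta_t=t\,\partial_t\kappa_t$, so $\theta_0$ is closed. Shrink $\delta$ so that $dt\wedge\theta_0\wedge\kappa_t^{n-1}>0$ on the collar.

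Choose $\chi\ge0$ compactly supported in $(-\delta,\delta)$ with $\chi(0)=1$, and set
$$\hat b=\chi(t)\,dt\wedge\theta_0,\qquad \hat a=\omega-\hat b/t .$$
Both forms are closed. The form $\hat a$ extends smoothly over $Z$, because $\theta_t-\chi(t)\theta_0$ vanishes at $t=0$. Finally, $\hat b\wedge\hat b=0$, and since $Z\ne\emptyset$,
$$\int_M\hat a^{\,n-1}\wedge\hat b=\int_{Z\times(-\delta,\delta)}\chi(t)\,dt\wedge\theta_0\wedge\kappa_t^{n-1}>0 .$$
Take $a=[\hat a]$ and $b=[\hat b]$. $\square$

## 6. The two applications

**Corollary 2** ([C]). *The manifold $\#m\,\mathbb{CP}^2\,\#\,n\,\overline{\mathbb{CP}}{}^2$ has a bona fide log-symplectic structure if and only if $m,n>0$.*

*Proof.* If $m=0$ or $n=0$, then $b^2=0$ forces $b=0$, so Theorem B excludes such a structure.

Otherwise, start with the sphere bundle $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2\to S^2$, which has a section. Blowing up a point in a chart where $p(z,w)=z$ creates exactly one Lefschetz critical point. Replacing $w$ by $\bar w$ reverses the orientation of the chart, so we can add a summand of either orientation. Blow up points on distinct fibres and off the section. The section survives and meets $F$ once, so $[F]\neq0$ and Theorem A applies. $\square$

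Etnyre and Fuller [EF] proved that if $X$ is a closed simply connected four-manifold, then $X\#(S^2\times S^2)$ and $X\#\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$ admit achiral Lefschetz fibrations over $S^2$ with a section. Exactly as in [C], Theorem A then makes both manifolds bona fide log-symplectic.

## References

[ABKP] J. Amorós, F. Bogomolov, L. Katzarkov, T. Pantev, *Symplectic Lefschetz fibrations with arbitrary fundamental groups*, J. Differential Geom. 54 (2000); arXiv:math/9810042.

[B] R. İ. Baykur, *Kähler decomposition of 4-manifolds*, Algebr. Geom. Topol. 6 (2006), 1239–1265.

[C] G. R. Cavalcanti, *Examples and counter-examples of log-symplectic manifolds*, J. Topol. 10 (2017); arXiv:1303.6420.

[CK] G. R. Cavalcanti, R. L. Klaasse, *Fibrations and log-symplectic structures*, arXiv:1606.00156.

[EF] J. B. Etnyre, T. Fuller, *Realizing 4-manifolds as achiral Lefschetz fibrations*, Int. Math. Res. Not. (2006), Art. ID 70272.

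[G] R. E. Gompf, *Locally holomorphic maps yield symplectic structures*, arXiv:math/0511385.

[GS] R. E. Gompf, A. I. Stipsicz, *4-Manifolds and Kirby Calculus*, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

[MO] I. Mărcuț, B. Osorno Torres, *On cohomological obstructions for the existence of log symplectic structures*, arXiv:1303.6246.

[T] W. P. Thurston, *Some simple examples of symplectic manifolds*, Proc. Amer. Math. Soc. 55 (1976), 467–468.
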